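\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assu}[theorem]{Assumption}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\HH}{\mathcal H_{d-1}}
\newcommand{\ft}{\mathfrak t}
\newcommand{\J}{\mathfrak J}
\newcommand{\Gd}{\Gamma_{\mathrm d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A short proof for parabolic equations with diffusion on interfaces]
{A short proof of the bounded $H^\infty$-calculus for parabolic equations
with degenerate diffusion and dynamic interfaces}
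\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Disser, Meyries and Rehberg established a bounded $H^\infty$-calculus and
maximal regularity for parabolic equations with mixed boundary conditions,
diffusion on Lipschitz interfaces and degenerate bulk diffusion. We give a
shorter proof of their theorem. The trace and compactness results on which it
depends are obtained from a single estimate for dyadic averages, which uses
only the Poincar\'e inequality on a cube. No extension operator, Muckenhoupt
theory, Besov space or earlier trace theorem is needed.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the operator that governs the problem
\begin{equation}\label{pde}
\begin{aligned}
\zeta\partial_tu-\dv(\mu_\Omega\nabla u)&=f_\Omega
 &\quad&\text{in }J\times(\Omega\setminus\Sigma),\\
u&=0&&\text{on }J\times\Gamma_D,\\
\nu\cdot\mu_\Omega\nabla u&=0&&\text{on }J\times\Gamma_N,\\
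\zeta\partial_tu-\dv_{\Gd}(\mu_{\Gd}\nabla_{\Gd}u)
 +\nu\cdot\mu_\Omega\nabla u&=f_{\Gd}&&\text{on }J\times\Gd,\\
\zeta\partial_tu-\dv_\Sigma(\mu_\Sigma\nabla_\Sigma u)
 +[\nu_\Sigma\cdot\mu_\Omega\nabla u]&=f_\Sigma&&\text{on }J\times\Sigma,
\end{aligned}
\end{equation}
with $u(0)$ prescribed and $J=(0,T)$ bounded. The boundary of the domain
$\Omega\subset\R^d$ consists of a Dirichlet part $\Gamma_D$, a Neumann part
$\Gamma_N$ and a dynamic part $\Gd$. The set $\Sigma\subset\Omega$ is a
Lipschitz interface, $\nu$ and $\nu_\Sigma$ are unit normals, and the brackets
stand for the jump across $\Sigma$. The coefficient matrices are real, bounded
and possibly nonsymmetric. The surface coefficients may vanish on arbitrary
sets, and $\mu_\Omega$ has the size of $w=\dist(\cdot,S)^\gamma$, where $S$ is
a compact Lipschitz submanifold of codimension $k$.

Using the form method of Arendt and ter Elst \cite{AE}, Disser, Meyries and
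Rehberg \cite{DMR} realize the spatial part of \eqref{pde} as an operator $A_p$
on $\LL^p=L^p(\Omega)\oplus L^p(\Gd)\oplus L^p(\Sigma)$. Their main result,
\cite[Theorems 4.10 and 5.7]{DMR}, says that $\zeta^{-1}A_p$ has a bounded
$H^\infty$-calculus of angle below $\frac\pi2$ for $1<p<\infty$, provided that
$\gamma<1$ or that $S$ stays away from the dynamic surfaces. It includes
maximal regularity, the description of the fractional power domains and
compactness of the resolvent. Uniformly elliptic $\mu_\Omega$ without surface
diffusion had been treated in \cite{EMR}. For that case B\"ohnlein, Egert and
Rehberg \cite{BER} have since admitted complex coefficients, by a heat flow
method. Neither of these two papers covers the degenerate problem.

The main work in \cite{DMR} is to show that the map $\J$, which sends a
function of finite energy to its values in the bulk and on the surfaces, is
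bounded and compact into $\LL^2$. There $w$ is recognized as a Muckenhoupt
weight, and an extension operator is assembled from Chua's theorem \cite{Chua}.
The extended functions are embedded into unweighted Slobodetskii spaces by the
theory of weighted Besov spaces in \cite{HS}. Finally, traces are taken by the
theorem of Jonsson and Wallin \cite{JW}, as in \cite{EMR}.

We replace this whole chain by one estimate. In a chart, let $E_nu$ be the step
function formed by the means of $u$ over the dyadic cubes of side $2^{-n}$. The
Poincar\'e and Cauchy--Schwarz inequalities give
\[
\|E_{n+1}u-E_nu\|_{L^2(\rho)}^2\le C2^{-n\eps}\int_\Omega|\nabla u|^2w\,dx,
\]
with $\eps=2-\gamma$ if $\rho$ is Lebesgue measure and $\eps=1-\gamma$ if
$\rho$ is surface measure. Hence $\J$ is a norm limit of operators of finite
rank, and both thresholds for $\gamma$ come out of the same computation. The
nondegenerate case needs no separate treatment. We also obtain the Markov
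property from one smooth test function, in place of invariance criteria for
convex sets, and we build $\zeta$ into the measure from the start. The last step
is the same as in \cite{EMR,DMR}: the general theorem on analytic semigroups of
positive contractions is applied. We quote it, together with the other abstract
facts that we use, in Section~\ref{sec:tools}. No result of \cite{DMR} or
\cite{EMR} enters the proof.

The devices involved are not new. Approximation of Sobolev embeddings on dyadic
cubes goes back to Birman and Solomyak \cite{BS}, and telescoping of means is a
standard use of Poincar\'e inequalities, see \cite{HK}. Closest to
Proposition~\ref{prop:dyadic} are the dyadic construction of weighted traces on
a half-space in \cite{KSW} and the compactness theorems derived from local
Poincar\'e inequalities in \cite{CRW} and \cite{BK}. The latter paper allows two
measures and also obtains traces without Besov spaces. The test function
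argument is Stampacchia's truncation method (see \cite[Section 9.7]{Brezis}),
and the change of measure is taken from \cite{EMR}.

Section~\ref{sec:setting} fixes the hypotheses. Section~\ref{sec:traces}
contains the dyadic estimate. In Section~\ref{sec:operators} we construct the
operators and arrive at the main result, Theorem~\ref{thm:main}.

\smallskip
\textbf{Notation.} The constants $C,c>0$ may change from line to line. We write
$|P|$ for Lebesgue measure, $\HH$ for Hausdorff measure, and $v_Q$ for the
Lebesgue mean of $v$ over $Q$. Function spaces are complex, and
$\xi\cdot\eta=\sum_i\xi_i\eta_i$.

\section{Assumptions on the geometry and the coefficients}\label{sec:setting}

Let $1\le k\le d$. We call a compact set $F\subset\R^d$ \emph{flat of
codimension $k$} if each of its points has an open neighbourhood $V$ and a
bi-Lipschitz map $\varphi:V\to\R^d$ with
$\varphi(F\cap V)\subset\R^{d-k}\times\{0\}$. Every compact subset of a
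$(d-k)$-dimensional Lipschitz submanifold is of this kind.

\begin{assu}\label{assu:geo}
\begin{itemize}
\item[(a)] $\Omega\subset\R^d$, $d\ge2$, is a bounded domain. Its boundary is
the disjoint union of $\Gamma_D$, $\Gamma_N$ and $\Gd$, and $\Gamma_D$ is
closed.
\item[(b)] $\Gd$ and $\Sigma\subset\Omega$ are locally rotated graphs of
Lipschitz functions, and their closures are flat of codimension $1$. We put
$M=\Gd\cup\Sigma$.
\item[(c)] Each point of $\overline{\Gamma_N\cup\Gd}$ has an open neighbourhood
$V$ and a bi-Lipschitz map $\varphi$ of $V$ onto $(-1,1)^d$ such that
$\varphi(\Omega\cap V)=(-1,1)^{d-1}\times(-1,0)$.
\end{itemize}
\end{assu}

Any of the four surfaces may be empty. Part (c) is the boundary regularity with
which \cite{DMR} works: it is how Assumption 4.1 of that paper is read in
Step~1 of the proof of its Lemma 5.2, and it is the standing hypothesis of
\cite{EMR}. It cannot simply be dropped. On the cusp $\{0<x_2<x_1^3<1\}$, the
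functions $\eta(x_1/\eps)$ with $0\neq\eta\in C_c^\infty(1,2)$ show that the
trace on the lower side is unbounded from $W^{1,2}$ to $L^2$.

\begin{assu}\label{assu:coeff}
\begin{itemize}
\item[(a)] $S\subset\overline\Omega$ is compact and flat of codimension $k$, and
$w=\dist(\cdot,S)^\gamma$ with $\gamma\ge0$. One of the following holds:
\[
\text{Case (A):}\quad S\cap\overline M=\emptyset,\qquad\qquad
\text{Case (B):}\quad\gamma<1.
\]
For $\gamma=0$ we mean $w=1$, and $S$ plays no role.
\item[(b)] For $Y\in\{\Omega,\Gd,\Sigma\}$, the map $\mu_Y:Y\to\R^{d\times d}$
is measurable and $\mu_Y^*:Y\to[0,\infty)$ is measurable and bounded, with
$\mu_\Omega^*=w$. There are $c_1,c_2>0$ such that, almost everywhere on $Y$,
\[
\mu_Y\xi\cdot\xi\ge c_1\mu_Y^*|\xi|^2,\qquad\|\mu_Y\|\le c_2\mu_Y^*
\]
for all real vectors $\xi$ tangent to $Y$ (all $\xi\in\R^d$ if $Y=\Omega$).
\item[(c)] $\zeta:\Omega\cup\Gd\to\R$ is measurable and $0<c\le\zeta\le C$.
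\end{itemize}
\end{assu}

Both assumptions are in force from now on. The measure on $\Omega$ is $dx$, and
the measure on $\Gd$ and $\Sigma$ is $\HH$. Let $C_D^\infty(\Omega)$ consist of
the restrictions to $\Omega$ of the functions in
$C_c^\infty(\R^d\setminus\Gamma_D)$. Its elements are extended to
$\overline\Omega$ by continuity. For such $u$ we set
$\nabla_\Omega u=\nabla u$. For $Y\in\{\Gd,\Sigma\}$ we let $\nabla_Yu$ be the
orthogonal projection of $\nabla u$ onto the tangent space of $Y$, which exists
almost everywhere by Rademacher's theorem. In graph coordinates $g$ the
projection is $g'(g'^Tg')^{-1}g'^T$, so this is the surface gradient of
\cite[Section 3]{DMR}.

\section{Traces and compactness in the weighted space}\label{sec:traces}

Let $W$ be the completion of $C_D^\infty(\Omega)$ for the norm
\[
\|u\|_W^2=\int_\Omega\big(|u|^2+|\nabla u|^2w\big)\,dx .
\]
All that we need to know about $M$ and $S$ is contained in two bounds.

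\begin{lemma}\label{lem:volume}
Let $F$ be compact and flat of codimension $k$, and let $0\le\alpha<k$. For all
Borel sets $P\subset\overline\Omega$ with $\diam P\le r$ we have
\[
\int_P\dist(x,F)^{-\alpha}\,dx\le Cr^{d-\alpha},
\qquad\text{and, if $k=1$,}\qquad\HH(F\cap P)\le Cr^{d-1}.
\]
\end{lemma}

\begin{proof}
As $\overline\Omega$ is compact, it suffices to treat subsets $P$ of a small
ball $B(x_0,\delta)$ around a given point $x_0$. If $x_0\notin F$, choose the
ball at positive distance from $F$. Then $F\cap P=\emptyset$, and the integral
is at most $C|P|\le C\min(r,1)^d\le Cr^{d-\alpha}$.

If $x_0\in F$, take a chart $(V,\varphi)$ with $B(x_0,2\delta)\subset V$. Write
$y=\varphi(x)=(y',y'')\in\R^{d-k}\times\R^k$. For $x\in B(x_0,\delta)$, a
nearest point of $F$ lies in $V$, and so $|y''|\le C\dist(x,F)$. The set
$\varphi(P)$ lies in a cube $Q'\times Q''$ of side $Cr$, and $\varphi$ changes
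Lebesgue and Hausdorff measure by bounded factors. This gives the second bound.
It also shows that the integral is at most
\[
C|Q'|\int_{Q''}|y''|^{-\alpha}\,dy''
\le Cr^{d-k}\Big(\int_{|y''|<r}|y''|^{-\alpha}\,dy''+r^{-\alpha}|Q''|\Big)
\le Cr^{d-\alpha}.\qedhere
\]
\end{proof}

The next result is the core of the paper.

\begin{proposition}\label{prop:dyadic}
Let $\rho$ be a finite Borel measure on $\overline\Omega$. Suppose that there
are $\eps,r_0>0$ such that
\begin{equation}\label{growth}
\rho(P)\int_{P\cap\Omega}w^{-1}\,dx\le Cr^{2d-2+\eps}
\end{equation}
for all Borel sets $P\subset\overline\Omega$ with $\rho(P)>0$ and
$\diam P\le r\le r_0$. Then the map $u\mapsto u$ extends from
$C_D^\infty(\Omega)$ to a compact operator $W\to L^2(\rho)$.
\end{proposition}

\begin{proof}
\emph{Step 1.} We extend $\rho$ and every $u\in C_D^\infty(\Omega)$ by zero
outside $\overline\Omega$, and we put $I=[0,1]^d$. To each
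$x_0\in\overline\Omega$ we assign a bi-Lipschitz map $\phi$ of $I$ onto a set
$K$ that contains a relative neighbourhood of $x_0$ in $\overline\Omega$.

If $x_0\in\overline{\Gamma_N\cup\Gd}$, use Assumption~\ref{assu:geo}(c).
Identify the half cube affinely with $(0,1)^d$, and let $\phi$ be the continuous
extension of $\varphi^{-1}$ to $I$. Then $K=\overline{\Omega\cap V}$, and
$\phi$ maps the interior of $I$ into $\Omega$.

Otherwise, let $K$ be a closed cube centred at $x_0$ that misses
$\overline{\Gamma_N\cup\Gd}$, and let $\phi$ be affine. Then
$K\cap\partial\Omega\subset\Gamma_D$. So the extended function $u$ is smooth on
$K$ and vanishes near $K\setminus\Omega$.

In both cases $v=u\circ\phi$ is Lipschitz on $I$. By the chain rule and a
change of variables, every cube $Q\subset I$ satisfies
\begin{equation}\label{chart}
\int_Q|v|\,dy\le C\int_{\phi(Q)\cap\Omega}|u|\,dx,\qquad
\int_Q|\nabla v|\,dy\le C\int_{\phi(Q)\cap\Omega}|\nabla u|\,dx .
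\end{equation}
Finitely many sets $K$ cover $\overline\Omega$. It is therefore enough to prove
the assertion with $L^2(K,\rho)$ in place of $L^2(\rho)$, for one such $K$.

\emph{Step 2.} Let $\mathcal Q_n$ be the partition of $I$ into dyadic cubes of
side $2^{-n}$, with faces allotted so that $\mathcal Q_{n+1}$ refines
$\mathcal Q_n$. Define
\[
E_nu=v_Q\quad\text{on }\phi(Q),\qquad Q\in\mathcal Q_n .
\]
By the first inequality in \eqref{chart}, $E_n$ extends to a bounded operator
$W\to L^2(K,\rho)$ of finite rank. For $u\in C_D^\infty(\Omega)$ we have
$E_nu\to u$ uniformly on $K$, because $v$ is uniformly continuous. It remains
to show that $(E_n)$ converges in operator norm.

\emph{Step 3.} Let $u\in C_D^\infty(\Omega)$, $r=2^{-n}$, $Q\in\mathcal Q_n$ and
$P=\phi(Q)\cap\overline\Omega$. If $Q'\in\mathcal Q_{n+1}$ is contained in $Q$,
then the $L^1$-Poincar\'e inequality on $Q$ and \eqref{chart} yield
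\[
|v_{Q'}-v_Q|\le\frac{2^d}{r^d}\int_Q|v-v_Q|\,dy
\le Cr^{1-d}\int_Q|\nabla v|\,dy\le Cr^{1-d}\int_{P\cap\Omega}|\nabla u|\,dx .
\]
Since $\diam P\le Cr$, we may apply \eqref{growth} once $n$ is large. If
$\rho(P)>0$, the Cauchy--Schwarz inequality gives
\begin{align*}
\int_P|E_{n+1}u-E_nu|^2\,d\rho
&\le Cr^{2-2d}\rho(P)\int_{P\cap\Omega}w^{-1}\,dx
 \int_{P\cap\Omega}|\nabla u|^2w\,dx\\
&\le Cr^\eps\int_{P\cap\Omega}|\nabla u|^2w\,dx .
\end{align*}
If $\rho(P)=0$, the left-hand side is zero. The sets $P$ partition
$K\cap\overline\Omega$, so summation over $Q$ shows that
$\|E_{n+1}-E_n\|\le C2^{-n\eps/2}$ for large $n$. These bounds are summable.
\end{proof}

\begin{proposition}\label{prop:trace}
We have $\HH(M)<\infty$, and restriction to $M$ extends to a compact operator
$W\to L^2(M,\HH)$. The natural map $W\to L^2(\Omega)$ is bounded, and it is
compact if $\gamma<\min(2,k)$.
\end{proposition}

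\begin{proof}
Let $\rho=\HH|_M$. Lemma~\ref{lem:volume}, applied to $\overline{\Gd}$ and
$\overline\Sigma$, gives $\rho(P)\le Cr^{d-1}$ for $\diam P\le r$. In particular
$\rho$ is finite. In Case (A), $w^{-1}$ is bounded uniformly on all sufficiently
small sets that meet $M$, so \eqref{growth} holds with $\eps=1$. In Case (B) we
have $\gamma<1\le k$. Then Lemma~\ref{lem:volume} gives
$\int_Pw^{-1}\,dx\le Cr^{d-\gamma}$, and \eqref{growth} holds with
$\eps=1-\gamma$.

The map into $L^2(\Omega)$ is bounded by the definition of the norm. If
$\gamma<\min(2,k)$, take $\rho=dx|_\Omega$. Then $\rho(P)\le Cr^d$, and
Lemma~\ref{lem:volume} gives \eqref{growth} with $\eps=2-\gamma$.
\end{proof}

\begin{rem}
Let $2\le q<\infty$. If $\rho(P)$ is replaced by $\rho(P)^{2/q}$ in
\eqref{growth}, the same proof gives compactness into $L^q(\rho)$, since
$\|g\|_{L^q}^2\le\sum_P\|g\|_{L^q(P)}^2$ for a partition. For $\gamma<k$ this
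yields the ranges $q(d+\gamma-2)<2d$ in the bulk and $q(d+\gamma-2)<2(d-1)$ on
$M$, which appear in \cite[Section 6]{DMR}. We do not need them here.
\end{rem}

\section{The operators on the $\LL^p$-scale}\label{sec:operators}

\subsection{Abstract tools}\label{sec:tools}
We use the following published results.

\begin{itemize}
\item[(F)] \emph{Forms} \cite[Theorem 2.1, Lemma 2.7, Remark 2.8]{AE}. Let
$j:\mathcal V\to H$ be a bounded operator with dense range between Hilbert
spaces. Let $\mathfrak a$ be a bounded sesquilinear form on $\mathcal V$ with
$\re\mathfrak a(u,u)+\|ju\|^2\ge c\|u\|^2$. Declare that $B\varphi=\psi$ if
there is $u\in\mathcal V$ with $ju=\varphi$ and
$\mathfrak a(u,v)=(\psi,jv)_H$ for all $v\in\mathcal V$. This defines an
$m$-sectorial operator $B$. Its adjoint belongs to the adjoint form, and its
resolvent is compact if $j$ is compact.

\item[(I)] \emph{Interpolation.} On a finite measure space, let a bounded
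analytic $C_0$-semigroup on $L^2$ be contractive, at positive times, for the
norms of $L^1$ and $L^\infty$. Then it induces consistent $C_0$-semigroups of
contractions on $L^p$, $1<p<\infty$, and these are bounded analytic
(Riesz--Thorin and Stein, see \cite[Proposition 3.12]{Ou}). An operator that is
bounded on $L^1$ and $L^\infty$ and compact on $L^2$ is compact on $L^p$ for
$1<p<\infty$ (Krasnosel'ski\u{\i}, see \cite[Theorem 1.6.1]{Davies}).

\item[(H)] \emph{Functional calculus} (Duong, Weis, Kalton--Weis, see
\cite[Proposition 2.2]{LX}). If $1<p<\infty$ and $-B$ generates a bounded
analytic $C_0$-semigroup of positive contractions on $L^p$, then $B$ has a
bounded $H^\infty$-calculus of angle less than $\frac\pi2$.
\end{itemize}

The calculus in (H) gives $1+B$ bounded imaginary powers of angle less than
$\frac\pi2$. This has two standard consequences. First,
$\dom(B^\theta)=[L^p,\dom(B)]_\theta$ for $\theta\in[0,1]$, see
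\cite[Theorem 1.15.3]{Triebel}. Second, by \cite{DV}, $B$ has maximal
$L^s$-regularity for $1<s<\infty$. That is, for each $f\in L^s(J;L^p)$ the
problem $u'+Bu=f$, $u(0)=0$, has a unique solution in
$W^{1,s}(J;L^p)\cap L^s(J;\dom(B))$.

\subsection{The form and the operator on $\LL^2$}
Let $m=dx|_\Omega+\HH|_M$. By Proposition~\ref{prop:trace} this is a finite
measure on $\Omega\cup\Gd$, and $|\Sigma|=0$. Put
\[
\LL^p=L^p(m)=L^p(\Omega\setminus\Sigma)\oplus L^p(\Gd)\oplus L^p(\Sigma),
\qquad\LL^p_\zeta=L^p(\zeta m).
\]
These are the same space with equivalent norms. For
$u,v\in C_D^\infty(\Omega)$ define
\[
\ft(u,v)=\sum_Y\int_Y\mu_Y\nabla_Yu\cdot\overline{\nabla_Yv},
\qquad[u]^2=\sum_Y\int_Y|\nabla_Yu|^2\mu_Y^*,
\]
where $Y$ runs through $\Omega$, $\Gd$ and $\Sigma$. As in \cite{DMR},
$\dom(\ft)$ is the completion of $C_D^\infty(\Omega)$ for the norm
$(\|u\|_{L^2(\Omega)}^2+[u]^2)^{1/2}$. Since the matrices are real,
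Assumption~\ref{assu:coeff}(b) gives
\begin{equation}\label{form}
|\ft(u,v)|\le c_2[u][v],\qquad\re\ft(u,u)\ge c_1[u]^2 .
\end{equation}
Thus $\ft$ and \eqref{form} extend to $\dom(\ft)$ by continuity.

\begin{lemma}\label{lem:J}
The map $u\mapsto u|_{\Omega\cup\Gd}$ extends from $C_D^\infty(\Omega)$ to a
bounded operator $\J:\dom(\ft)\to\LL^2$ with dense range. It is compact if
$\gamma<\min(2,k)$.
\end{lemma}

\begin{proof}
The identity on $C_D^\infty(\Omega)$ extends to a contraction $\dom(\ft)\to W$.
So boundedness and compactness follow from Proposition~\ref{prop:trace}. Since
$m$ is a finite Borel measure on the open set $\R^d\setminus\Gamma_D$, the space
$C_c^\infty(\R^d\setminus\Gamma_D)$ is dense in $L^2(m)$.
\end{proof}

We do not need $\J$ to be injective. By \eqref{form}, the form
\begin{equation}\label{coercive}
(u,v)\mapsto\lambda\ft(u,v)+(\J u,\J v)_{\LL^2_\zeta}
\end{equation}
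is coercive on $\dom(\ft)$ for every $\lambda>0$. Hence (F) associates with
$(\ft,\J)$ an operator $B_2$ on $\LL^2_\zeta$. The operator $A_2$ of \cite{DMR}
is the one obtained for $\zeta=1$, and the defining relation shows that
$B_2=\zeta^{-1}A_2$, with the same domain. By \eqref{form}, the numerical range
of $B_2$ lies in the sector $\{|z|\le(c_2/c_1)\re z\}$. Therefore $-B_2$
generates a bounded analytic $C_0$-semigroup, see
\cite[Theorem IX.1.24]{Kato}.

\subsection{The Markov property and the passage to $\LL^p$}

\begin{proposition}\label{prop:markov}
For $\lambda,t>0$, the operators $(1+\lambda B_2)^{-1}$ and $e^{-tB_2}$ are
positive, and they are contractive for the norms of $\LL^\infty$ and
$\LL^1_\zeta$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Put $R=(1+\lambda B_2)^{-1}$. Let $f\in\LL^2$ be real with
$f\le1$. We show that $\varphi=Rf$ is real and that $\varphi\le1$.

Apply the Lax--Milgram lemma to \eqref{coercive} on the closure in $\dom(\ft)$
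of the real functions in $C_D^\infty(\Omega)$. It gives a limit $u$ of real
functions $u_n\in C_D^\infty(\Omega)$ such that
\[
\lambda\ft(u,v)=\int(f-\J u)\,\overline{\J v}\,\zeta\,dm
\]
for all real $v\in C_D^\infty(\Omega)$, and hence for all $v\in\dom(\ft)$. Thus
$\varphi=\J u$, which is real.

Let $F(s)=0$ for $s\le1$ and $F(s)=e^{-1/(s-1)}$ for $s>1$. This function is
smooth and $0\le F'\le C$. So $v_n=F(u_n)$ belongs to $C_D^\infty(\Omega)$, and
$\nabla_Yv_n=F'(u_n)\nabla_Yu_n$. It follows that
\[
[v_n]\le C[u_n],\qquad\ft(u_n,v_n)\ge0,\qquad
\J v_n=F(\J u_n)\to F(\varphi)\quad\text{in }\LL^2 .
\]
The first of these and \eqref{form} give $\ft(u-u_n,v_n)\to0$. Therefore
\[
\int(f-\varphi)F(\varphi)\,\zeta\,dm=\lim_n\lambda\ft(u,v_n)
=\lim_n\lambda\ft(u_n,v_n)\ge0 .
\]
The integrand vanishes where $\varphi\le1$ and is negative where $\varphi>1$.
Hence $\varphi\le1$.

\emph{Step 2.} If $f\le0$, then Step 1 gives $nRf\le1$ for all $n$. So $R$ is
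positive. If $f$ is complex and $|f|\le1$, then
$\re(e^{i\alpha}Rf)=R\re(e^{i\alpha}f)\le1$ for all rational $\alpha$. So
$|Rf|\le1$. The adjoint of $R$ in $\LL^2_\zeta$ arises in the same way from the
transposed matrices, which also satisfy Assumption~\ref{assu:coeff}. It is thus
$\LL^\infty$-contractive as well, and by duality $R$ is
$\LL^1_\zeta$-contractive. All three properties pass to the strong limit
$e^{-tB_2}=\lim_n(1+\frac tnB_2)^{-n}$.
\end{proof}

By (I), the semigroup induces a bounded analytic $C_0$-semigroup of positive
contractions on $\LL^p_\zeta$ for each $p\in(1,\infty)$. We call its negative
generator $B_p$. For $\zeta=1$ we write $A_p$, and this is the operator of
\cite{DMR}.

\begin{lemma}\label{lem:zeta}
We have $\dom(B_p)=\dom(A_p)$ and $B_p=\zeta^{-1}A_p$.
\end{lemma}

\begin{proof}
The resolvents $(1+B_p)^{-1}$ are consistent, as Laplace transforms of
consistent semigroups. For $p\ge2$ we have $\LL^p\subset\LL^2$, and so $B_p$ is
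the restriction of $B_2$ to
$\{\varphi\in\dom(B_2):\varphi,B_2\varphi\in\LL^p\}$. For $p\le2$ the space
$\LL^2$ is dense in $\LL^p$, and so $B_p$ is the closure of $B_2$ in $\LL^p$.
The same holds for $A_p$ and $A_2$. Since $B_2=\zeta^{-1}A_2$ and multiplication
by $\zeta^{-1}$ is an isomorphism of $\LL^p$, the claim follows.
\end{proof}

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{assu:geo} and~\ref{assu:coeff} hold, and let $1<p<\infty$.
\begin{itemize}
\item[(a)] The operator $\zeta^{-1}A_p$, defined on $\dom(A_p)$, has a bounded
$H^\infty$-calculus on $\LL^p$ of angle less than $\frac\pi2$.
\item[(b)] It has maximal $L^s$-regularity for every $s\in(1,\infty)$, and its
negative generates an analytic $C_0$-semigroup on $\LL^p$.
\item[(c)] $\dom(A_p^\theta)=[\LL^p,\dom(A_p)]_\theta$ for all
$\theta\in[0,1]$.
\item[(d)] If $\gamma<\min(2,k)$, then $\zeta^{-1}A_p$ has compact resolvent.
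\end{itemize}
\end{theorem}

\begin{proof}
Apply (H) and its consequences to $B_p$ on $\LL^p_\zeta$. By
Lemma~\ref{lem:zeta} and the equivalence of norms, this gives (a) and (b). The
choice $\zeta=1$ gives (c). If $\gamma<\min(2,k)$, then $(1+B_2)^{-1}$ is
compact by Lemma~\ref{lem:J} and (F). Proposition~\ref{prop:markov} and (I)
then yield (d).
\end{proof}

For $\gamma=0$ this is \cite[Theorem 4.10]{DMR}. It also contains
\cite[Theorem 5.7]{DMR}, because $\gamma<k$ is a standing hypothesis in
Section~5 of that paper, and under it the condition in (d) reads $\gamma<2$. In
Case (A), assertions (a)--(c) have been proved without any upper bound on
$\gamma$.

\begin{rem}
The number $k$ cannot be removed from (d). Let $\Omega=(-2,2)^2\times(0,4)$,
$\Gamma_N=\partial\Omega$, $M=\emptyset$ and $1<\gamma<2$. Take infinitely many
disjoint discs $B(a_j,r_j)\subset(-\frac12,\frac12)^2$, and put
$h_j(x')=r_j-|x'-a_j|$ and $h=\sup_j(h_j)_+$. Let $S$ be the boundary of
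$\{x'\in[-1,1]^2,\ h(x')\le x_3\le3\}$, so that $k=1$. The Lipschitz functions
$\min(1,\eps^{-1}(h_j(x')-x_3)_+)$ belong to $\dom(\ft)$ by mollification. They
have energy $O(\eps^{\gamma-1})$, and as $\eps\to0$ they tend in $L^2(\Omega)$
to the indicator function of the cone $\{0<x_3<h_j(x')\}$. All these indicator
functions therefore lie in the kernel of $A_2$, which is infinite-dimensional.
\end{rem}

\end{document}
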